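# The radius of analyticity for the modified KdV equation does not decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every solution of the modified KdV equation on the line with data analytic in a strip (in the Gevrey class $G^{\sigma_0}$) remains analytic and bounded in a fixed strip for all time. This holds for both signs of the nonlinearity and for data of any size. The best previous lower bound for the radius was $c|t|^{-1/2}$, in the defocusing case. In that case we prove more: the radius converges as $|t|\to\infty$, and its limit is given by an explicit formula and is at least the initial radius. The same results hold for the cubic NLS equation. For the NLS equation with third order dispersion we improve the best known bound from $c|t|^{-2}$ to $c|t|^{-1/2}$.

## 1. Introduction

We consider, for $x\in\mathbb R$, the equations

$$u_t+u_{xxx}=6\nu u^2u_x\qquad(u\text{ real}),\tag{mKdV}$$

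$$iu_t+u_{xx}=2\nu|u|^2u,\tag{NLS}$$

$$v_t+i\alpha v_{xx}+\beta v_{xxx}+i\gamma|v|^2v=0.\tag{tNLS}$$

Here $\nu=1$ is the defocusing case, $\nu=-1$ is the focusing case, and $\alpha,\beta,\gamma\in\mathbb R$ with $\beta\neq0$. The function $\sqrt6\,u$ solves mKdV in the normalization of [FP1], with $\mu=-\nu$. For data in $H^\infty=\bigcap_kH^k$, (mKdV) and (NLS) have unique global solutions in $C(\mathbb R;H^\infty)$ [KPV2, Ca].

We use the unitary Fourier transform, write $D=-i\partial_x$, and put

$$\|q\|_\sigma^2=\int\cosh(2\sigma\xi)|\hat q(\xi)|^2d\xi,\qquad G^\sigma=\{q:\|q\|_\sigma<\infty\},\qquad r(q)=\sup\{\sigma:q\in G^\sigma\}.$$

The number $r(q)$ is the radius of analyticity of $q$. The spaces $G^{\sigma,s}$ of [FP1] have norm $\|\langle\xi\rangle^se^{\sigma|\xi|}\hat q\|_{L^2}$. We have $G^\sigma=G^{\sigma,0}$, and $G^{\sigma,s}\subset G^{\sigma',s'}$ whenever $\sigma'<\sigma$. So the index $s$ does not affect the radius.

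### Previous results

For (mKdV), Bona, Grujić and Kalisch [BGK] proved $r(u(t))\gtrsim|t|^{-12}$ for large $|t|$. In the defocusing case Figueira and Panthee [FP1] obtained $|t|^{-4/3}$. They later improved this to $|t|^{-1}$ and then to $|t|^{-1/2}$; see [FP2]. To my knowledge this is the best known bound. It is remarked in [FP2] that $1/2$ is the limit of the method used there, and that going further would probably require tools such as inverse scattering.

For defocusing (NLS), Baldasso and Correia [BC] proved the bound $|t|^{-1/2-\varepsilon}$. For KdV, Huang and Wang [HW] proved $|t|^{-1/4}$. For (tNLS), the bound $|t|^{-4-\varepsilon}$ of [FP1] was improved to $|t|^{-2}$ by Getachew [Ge].

Time-independent bounds are known on the circle: for KdV [KP], for defocusing NLS [Ma], and for small solutions of the Benjamin–Ono equation [Wa].

### New results

**Theorem 1.** Let $c_0=10^{-4}$. Let $u$ solve (mKdV) or (NLS), with either sign, and with data $0\ne u_0\in G^{\sigma_0}$, $\sigma_0>0$. Put

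$$\sigma_*=\min\{\sigma_0,\ c_0\|u_0\|_{\sigma_0}^{-2}\}.$$

Then

$$\sup_{t\in\mathbb R}\|u(t)\|_{\sigma_*}^2\le2\|u_0\|_{\sigma_*}^2 .$$

In particular $r(u(t))\ge\sigma_*$ for all $t$.

By interpolation with $C(\mathbb R;L^2)$, the solution is bounded and continuous from $\mathbb R$ to $G^{\sigma,s}$ for all $\sigma<\sigma_*$ and all $s$. Under the scale-invariant condition $\sigma_0\|u_0\|^2_{\sigma_0}\le c_0$ we have $\sigma_*=\sigma_0$.

For large defocusing solutions, any loss of radius is temporary. Let $H_k$ be the classical conserved quantities, defined in (2) below. Let $r_\infty\in[0,\infty]$ be the radius of convergence of the power series

$$\mathcal E(\sigma)=\sum_{k\ge0}\frac{(2\sigma)^{2k}}{(2k)!}H_{2k}(u_0).\tag{1}$$

**Theorem 2.** Let $u$ solve defocusing (mKdV) or (NLS), with $u_0\in G^{\sigma_0}$ of any size, $\sigma_0>0$. Then $u(t)\in G^{\sigma_0}$ for all sufficiently large $|t|$, and

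$$\lim_{|t|\to\infty}\|u(t)\|^2_{\sigma_0}=\mathcal E(\sigma_0)<\infty .$$

Moreover,

$$\lim_{|t|\to\infty}r(u(t))=\sup_{t\in\mathbb R}r(u(t))=r_\infty .$$

**Theorem 3.** Let $v_0\in G^{\sigma_0}$, $\sigma_0>0$. There are $c,C>0$, depending only on $\alpha,\beta,\gamma,\sigma_0$ and $\|v_0\|_{\sigma_0}$, such that for all $T\ge1$ the solution of (tNLS) satisfies

$$\sup_{|t|\le T}\|v(t)\|_{\sigma(T)}\le C,\qquad \sigma(T)=\min\{\sigma_0,cT^{-1/2}\}.$$

I do not claim that the exponent in Theorem 3, or the power of $\|u_0\|_{\sigma_0}$ in Theorem 1, is optimal.

**Example.** In Theorem 1 one cannot always take $\sigma_*=\sigma_0$, and Theorem 2 fails for focusing (mKdV). Consider the classical breather

$$u=2\partial_x\arctan\frac{\sin(x-2t)}{\cosh(x+2t)} .$$

Its radius is periodic in $t$. At $t=0$ it has a pole at $iy_0$, where $\sinh y_0=\cos y_0$ and $0<y_0<\pi/4$. At $t=\pi/8$, after a real translation, a pole $z=x+iy$ must satisfy $\cos z=\pm i\cosh z$. Taking imaginary parts gives $|\sin x|\sinh|y|=\cosh x\,|\cos y|$. This is impossible for $|y|\le\pi/4$, because $|\sin x|\le2^{-1/2}\cosh x$ and $\sinh(\pi/4)<1$. Since $u$ decays exponentially in this strip, $r(u(\pi/8))\ge\pi/4>r(u(0))$.

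### Method

We show that the exactly conserved partial sums of (1) are close to the corresponding partial sums for $\|u\|_\sigma^2$, uniformly in the order of truncation. The key point is that the symbols of their nonlinear terms are divided differences of the weight.

Building conserved norms from the integrable structure is in the spirit of Koch–Tataru [KT] and Killip–Vişan–Zhang [KVZ], who treat Sobolev norms. The cosh weight was used in almost conservation laws in [DMT, FP2]. Theorem 3 uses no integrability and follows the iteration scheme of Selberg and da Silva [SS].

## 2. A formula for the conserved quantities

For $q\in H^\infty(\mathbb R;\mathbb C)$ define

$$g_0=q,\qquad g_{k+1}=Dg_k+\nu\bar q\sum_{i+j=k-1}g_ig_j,\qquad H_k(q)=\int\bar q\,g_k\,dx.\tag{2}$$

Thus $H_0=\int|q|^2$ and $H_2=\int(|q_x|^2+\nu|q|^4)$. For real $q$,

$$H_4=\int(q_{xx}^2+10\nu q^2q_x^2+2q^6).$$

We use one classical fact: *every $H_k$ is constant along $H^\infty$ solutions of (NLS) and (mKdV).* Indeed, these are the Poisson-commuting local integrals of the Zakharov–Shabat hierarchy [FT, Part I, Chapters I and III]. The Hamiltonian $H_2$ generates (NLS), and $-H_3$ generates $q_t+q_{xxx}=6\nu|q|^2q_x$.

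Let $\mathcal T_n$ be the set of rooted planar trees with $n$ leaves in which every other vertex has exactly two children. Its cardinality is a Catalan number, at most $4^{n-1}$. The vertex set $V$ of a tree $\tau\in\mathcal T_n$ has $2n-1$ elements.

Attach a frequency $\xi_v$ to each $v\in V$. Add one more index $0$, and set

$$V_0=V\cup\{0\},\qquad \xi_0=-\sum_{v\in V}\xi_v .$$

Let $\eta_v$ be the sum of the frequencies of $v$ and all its descendants. The map $(\xi_v)_{v\in V}\mapsto(\eta_v)_{v\in V}$ is triangular with determinant one. Put $q_j=q$ if $j$ is a leaf, and $q_j=\bar q$ for all other $j\in V_0$.

For a polynomial $f(z)=\sum f_kz^k$, the divided difference at $m+1$ nodes is

$$f[y_0,\dots,y_m]=\sum_{k\ge m}f_k\,h_{k-m}(y_0,\dots,y_m),\tag{3}$$

where $h_l$ is the sum of all monomials of degree $l$. We write $f[\eta]$ for the divided difference at the nodes $(\eta_v)_{v\in V}$.

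**Lemma 4.** For every polynomial $f$,

$$\sum_kf_kH_k(q)=\int f(\xi)|\hat q(\xi)|^2d\xi+\sum_{n\ge2}Q_n,$$

where only finitely many $Q_n$ are nonzero, and

$$Q_n=\Big(\frac{\nu}{2\pi}\Big)^{n-1}\sum_{\tau\in\mathcal T_n}\Lambda_\tau,\qquad \Lambda_\tau=\int_{\mathbb R^V}f[\eta]\prod_{j\in V_0}\widehat{q_j}(\xi_j)\,d\xi .$$

*Proof.* By (2), the formal series $\Gamma=\sum_{k\geq0} g_kz^{-k-1}$ satisfies

$$\Gamma=(z-D)^{-1}(q+\nu\bar q\,\Gamma^2).$$

Iterating this identity gives a sum over trees. Each leaf contributes $q$, each internal vertex contributes $\nu\bar q$, and each vertex $v$ contributes the multiplier $(z-\eta_v)^{-1}$. Each of the $n-1$ triple products gives a factor $(2\pi)^{-1}$ on the Fourier side. The coefficient of $z^{-k-1}$ in $\prod_{v\in V}(z-\eta_v)^{-1}$ is $h_{k-(2n-2)}(\eta)$, understood as zero if $k<2n-2$. Multiply by $\bar q$, integrate, and use (3). ∎

## 3. The main estimate and the proof of Theorem 1

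For $N\ge1$ and $\sigma\ge0$, let

$$f(\xi)=\sum_{k=0}^N\frac{(2\sigma\xi)^{2k}}{(2k)!},\qquad E(x)=\sum_{k=0}^{2N}\frac{(2\sigma x)^k}{k!},$$

and define

$$X_{N,\sigma}(q)=\int f|\hat q|^2d\xi,\qquad \mathcal H_{N,\sigma}(q)=\sum_{k=0}^N\frac{(2\sigma)^{2k}}{(2k)!}H_{2k}(q).$$

For $q\in H^\infty$, both are polynomials in $\sigma$ that equal $\|q\|_{L^2}^2$ at $\sigma=0$. The second is conserved. The first increases to $\|q\|_\sigma^2\in[0,\infty]$ as $N\to\infty$.

For $x,y\ge0$ and $0\le\theta\le1$ we have

$$E(x)\le2f(x),\qquad 0\le E^{(j)}(x)\le(2\sigma)^jE(x),\tag{4}$$

$$E(x+y)\le E(x)E(y),\qquad E(\theta x)\ge E(x)^\theta.\tag{5}$$

The first inequality in (4) holds because $2f(x)-E(x)=E(-x)\ge e^{-2\sigma x}$, by Taylor's theorem. The second is immediate. For (5), note that

$$\frac{E'(x)}{E(x)}=2\sigma\Big(1-\frac{(2\sigma x)^{2N}}{(2N)!\,E(x)}\Big)$$

is nonincreasing. So $\log E$ is concave on $[0,\infty)$, and it vanishes at $0$.

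**Lemma 5.** Let $y_0,\dots,y_m\in\mathbb R$, with $|y_0|=\max_j|y_j|$. For every $\lambda>0$,

$$|f[y_0,\dots,y_m]|\le2^me^{2\sigma\lambda}E(|y_0|)\prod_{j=1}^m\frac1{\lambda+|y_0|-|y_j|}.$$

*Proof.* Put $x_j=|y_j|$ and $I=\{1,\dots,m\}$. For $S\subset I$ let $E_S=E[x_0,(x_j)_{j\in S}]$. By (3), all divided differences of $E$ at nonnegative nodes are nonnegative, and $|f[y_0,\dots,y_m]|\le E_I$.

For $j\in S$, the recursion for divided differences gives

$$(x_0-x_j)E_S=E_{S\setminus\{j\}}-E[(x_i)_{i\in S}]\le E_{S\setminus\{j\}}.$$

The mean value theorem for divided differences and (4) give $E_S\le(2\sigma)^{|S|}E(x_0)/|S|!$. Expanding the product, we obtain

$$E_I\prod_{j\in I}\big(\lambda+(x_0-x_j)\big)\le\sum_{S\subset I}\lambda^{|S|}E_S\le E(x_0)\sum_{S\subset I}\frac{(2\sigma\lambda)^{|S|}}{|S|!}\le2^me^{2\sigma\lambda}E(x_0).\qquad∎$$

**Proposition 6.** Let $q\in H^\infty$ and $X=X_{N,\sigma}(q)$. For all $n\ge2$ and $\lambda>0$,

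$$|Q_n|\le2Xe^{2\sigma\lambda}(32X/\lambda)^{n-1}.\tag{6}$$

Consequently, uniformly in $N$,

$$|\mathcal H_{N,\sigma}(q)-X|\le700\,\sigma X^2e^{128\sigma X}.\tag{7}$$

*Proof.* Fix $\tau\in\mathcal T_n$. Put $F_j(\xi)=E(|\xi|)^{1/2}|\widehat{q_j}(\xi)|$, so that $\|F_j\|_{L^2}^2\le2X$ by (4). Split the domain of $\Lambda_\tau$ into the $2n-1$ regions

$$\Omega_p=\{|\eta_p|=\max_v|\eta_v|\},\qquad p\in V.$$

Fix $p$ and write $s=\eta_p$. Let $S$ consist of $p$ and its descendants, and let $S'=V_0\setminus S$. Both sets are nonempty, and

$$s=\sum_{j\in S}\xi_j=-\sum_{j\in S'}\xi_j .$$

Applying (5) to each of these sums gives

$$E(|s|)\le\prod_{j\in V_0}E(|\xi_j|)^{1/2}.\tag{8}$$

By Lemma 5, the contribution of $\Omega_p$ to $|\Lambda_\tau|$ is therefore at most

$$4^{n-1}e^{2\sigma\lambda}\int\prod_{v\ne p}k_v(s,\eta_v)\prod_{j\in V_0}F_j(\xi_j)\,d\eta,\qquad k_v(s,y)=\frac{\mathbf 1_{|y|\le|s|}}{\lambda+|s|-|y|}.$$

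We claim that, for any nonnegative kernels $k_v$,

$$\int\prod_{v\ne p}k_v(s,\eta_v)\prod_{j\in V_0}F_j(\xi_j)\,d\eta\le\prod_{v\ne p}\sup_s\|k_v(s,\cdot)\|_{L^2}\prod_{j\in V_0}\|F_j\|_{L^2}.\tag{9}$$

Let $\Phi_S$ be the convolution of the functions $F_j^2$, $j\in S$, and define $\Phi_{S'}$ in the same way. For almost every fixed $s$,

$$\int\prod_{j\in V_0}F_j(\xi_j)^2\prod_{v\ne p}d\eta_v=\Phi_S(s)\Phi_{S'}(-s).$$

Apply Cauchy–Schwarz in $(\eta_v)_{v\ne p}$, and then use

$$\int\Phi_S(s)^{1/2}\Phi_{S'}(-s)^{1/2}ds\le\|\Phi_S\|_{L^1}^{1/2}\|\Phi_{S'}\|_{L^1}^{1/2}=\prod_{j\in V_0}\|F_j\|_{L^2}.$$

This proves (9).

Our $2n-2$ kernels satisfy $\|k_v(s,\cdot)\|_{L^2}^2\le2/\lambda$. Summing over $p$ and $\tau$,

$$|Q_n|\le(2\pi)^{1-n}\,4^{n-1}(2n-1)\,4^{n-1}e^{2\sigma\lambda}(2/\lambda)^{n-1}(2X)^n .$$

Since $2n-1\le3^{n-1}$ and $96/\pi<32$, this gives (6).

Estimate (7) is trivial for $\sigma=0$. For $\sigma>0$ take $\lambda=64X+(2\sigma)^{-1}$. Then $32X/\lambda\le\min\{\frac12,64\sigma X\}$. Summing (6) gives the bound $256e\,\sigma X^2e^{128\sigma X}$, and $256e<700$. ∎

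**Proof of Theorem 1.** By (7),

$$\sigma X_{N,\sigma}(q)\le2c_0\quad\Longrightarrow\quad\tfrac34X_{N,\sigma}(q)\le\mathcal H_{N,\sigma}(q)\le\tfrac54X_{N,\sigma}(q).$$

Let $A=\|u_0\|_{\sigma_*}^2$, so that $\sigma_*A\le c_0$. Fix $t$ and $N$. The function $Y(\sigma)=X_{N,\sigma}(u(t))$ is continuous on $[0,\sigma_*]$, and $Y(0)=\|u_0\|_{L^2}^2\le A$. Whenever $Y(\sigma)\le2A$, we have

$$Y(\sigma)\le\tfrac43\mathcal H_{N,\sigma}(u(t))=\tfrac43\mathcal H_{N,\sigma}(u_0)\le\tfrac53A.$$

By continuity in $\sigma$, it follows that $Y(\sigma_*)\le\frac53A$. Let $N\to\infty$. ∎

## 4. Large norm and small amplitude

The nonlinear terms are also small when $X$ is large, provided $q$ is small in $L^\infty(\mathbb R)$.

**Proposition 7.** Given $\sigma_0,A,\varepsilon>0$, there is $\delta>0$ with the following property. If $N\ge1$, $0\le\sigma\le\sigma_0$, $q\in H^\infty$, $X_{N,\sigma}(q)\le A$ and $\|q\|_{L^\infty}\le\delta$, then

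$$|\mathcal H_{N,\sigma}(q)-X_{N,\sigma}(q)|\le\varepsilon .$$

*Proof.* By (7), we may assume $\sigma\ge\sigma_1$ for some $\sigma_1=\sigma_1(A,\varepsilon)>0$. By (6) with $\lambda=64A$, there is $n_0=n_0(\sigma_0,A,\varepsilon)$ such that $\sum_{n>n_0}|Q_n|\le\varepsilon/2$. It therefore suffices to make $\Lambda_\tau$ small for each fixed tree with $n\ge2$ leaves. Constants below may depend on $\tau,\sigma_0,\sigma_1,A$, but not on $N,\sigma,q$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $K\geq1$ put $\chi_K=\prod_{v\in V}\chi(\eta_v/K)$. Write $\Lambda_\tau=\Lambda^{\rm lo}+\Lambda^{\rm hi}$ by inserting $\chi_K$ and $1-\chi_K$ in the integral.

*High frequencies.* In $\Omega_p$, the integrand of $\Lambda^{\rm hi}$ vanishes unless $|s|=|\eta_p|\ge K$. We repeat the proof of Proposition 6 with $\lambda=1$, in two cases.

(a) Suppose $|\eta_v|\le\frac78|s|$ for some $v$. We may restrict that kernel $k_v(s,y)$ to $|s|\ge K$ and $|y|\le\frac78|s|$. Its squared $L^2_y$ norm is then at most $16/K$. By (9), the contribution is $O(K^{-1/2})$.

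(b) Suppose $\frac78|s|\le|\eta_v|\le|s|$ for all $v$. Each $\xi_j$, $j\in V_0$, has the form $\pm\eta_v$ or $\eta_v-\eta_{v'}-\eta_{v''}$. Hence $|\xi_j|\ge\frac34|s|$. There are at least four indices $j$, so (5) gives

$$\prod_{j\in V_0}E(|\xi_j|)^{1/2}\ge E(\tfrac34|s|)^2\ge E(|s|)^{3/2}\ge(2\sigma_1K)^{1/2}E(|s|).$$

Using this in place of (8), the contribution is again $O(K^{-1/2})$.

*Low frequencies.* By (3), for complex $\eta$ and $m=2n-2$,

$$|f[\eta]|\le\frac{(2\sigma_0)^m}{m!}e^{2\sigma_0\max_v|\eta_v|}.$$

By Cauchy's estimates, every derivative of the compactly supported symbol $\chi_Kf[\eta]$ is bounded uniformly in $N$ and $\sigma$. Hence

$$\chi_Kf[\eta]=\int_{\mathbb R^V}\kappa(y)e^{iy\cdot\xi}dy,\qquad\|\kappa\|_{L^1}\le C_K .$$

It follows that

$$|\Lambda^{\rm lo}|=(2\pi)^{n-1}\Big|\iint\kappa(y)\,\bar q(x)\prod_{v\in V}q_v(x+y_v)\,dx\,dy\Big|\le C_K\|q\|_{L^2}^2\|q\|_{L^\infty}^{2n-2}.$$

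Since $\|q\|_{L^2}^2\le A$, we have shown $|\Lambda_\tau|\le CK^{-1/2}+C_K\delta^{2n-2}$. Choose $K$ large and then $\delta$ small. ∎

## 5. Decay of defocusing solutions

For data in weighted spaces, decay for (mKdV) is known from inverse scattering [DZ, CL]. We need it without weights. We use a truncated analogue of the pseudoconformal law of Ginibre and Velo for NLS. It is built from the local mass and energy identities, which were also exploited in [Ta, KS].

**Proposition 8.** Let $u$ be an $H^\infty$ solution of (mKdV) with $\nu=1$ and $\sup_t\|u(t)\|_{H^3}<\infty$. Then $\|u(t)\|_{L^\infty}\to0$ as $|t|\to\infty$.

*Proof.* By the symmetry $(t,x)\mapsto(-t,-x)$ we may take $t\ge0$. Constants may depend on the $H^3$ bound. Define the nonnegative densities

$$\rho_0=u^2,\qquad\rho_1=u_x^2+u^4,\qquad\rho_2=u_{xx}^2+10u^2u_x^2+2u^6,\qquad d=6u^2u_x^2+2u^6 .$$

The integral $\int\rho_2=H_4$ is conserved. Direct differentiation gives

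$$(\partial_t+\partial_x^3)\rho_0=3\partial_x\rho_1,\qquad(\partial_t+\partial_x^3)\rho_1=\partial_x(3\rho_2-d).\tag{10}$$

*Step 1: tails.* For $M>0$ let

$$m_j(M)=\limsup_{T\to\infty}\ \sup_{0\le t\le T}\int_{|x|\ge MT}\rho_j(t,x)\,dx\le C .$$

Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=0$ on $[-1,1]$ and $\psi=1$ outside $[-2,2]$. Test (10) against $\psi(x/(MT))$ and integrate in time. The initial terms and the terms containing $\psi'''$ vanish as $T\to\infty$. Since $0\le3\rho_2-d\le3\rho_2$, we get

$$m_j(2M)\le CM^{-1}m_{j+1}(M),\qquad j=0,1.$$

Thus $m_0(M)\to0$ as $M\to\infty$. Interpolation between $L^2$ and $H^3$ on half-lines gives $m_2\le Cm_0^{1/3}$. Therefore

$$Mm_1(M)+m_2(M)\to0\qquad(M\to\infty).\tag{11}$$

*Step 2: a virial inequality.* Let $a_0$ be smooth and odd, with $0\le a_0'\le1$, $a_0(y)=y$ on $[-1,1]$, and $a_0$ constant on $[2,\infty)$. For $M,T\ge1$ put $L=MT$ and $a(x)=La_0(x/L)$. Define

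$$J(t)=\int(a^2\rho_0+6ta\rho_1+9t^2\rho_2)\,dx,\qquad P(t)=\int(4u^2u_x^2+u^6)\,dx.$$

Expanding the square and integrating by parts shows that

$$J=\int(3tu_{xx}-au-3tu^3)^2dx+9t^2P+3t\int a''u^2dx.\tag{12}$$

By (10),

$$J'=6t\int a'd+\int(1-a')(6a\rho_1+18t\rho_2)+\int\big((a^2)'''\rho_0+6ta'''\rho_1\big).\tag{13}$$

The first term in (13) is at most $12tP$. The second integrand is supported in $|x|\ge L$, and $|a|\le2L$. Also $|a''|+|(a^2)'''|\le C/L$ and $|a'''|\le C/L^2$. So (12) and (13) give

$$9t^2P(t)\le12\int_0^tsP(s)\,ds+\mathcal R\qquad(0\le t\le T),\tag{14}$$

where

$$\mathcal R=J(0)+C+CT^2\sup_{0\le s\le T}\int_{|x|\ge MT}(M\rho_1+\rho_2)(s,x)\,dx.$$

For fixed $M$, dominated convergence gives

$$T^{-2}J(0)\le\int\min\{x^2/T^2,4M^2\}\,u_0^2\,dx\to0\qquad(T\to\infty).$$

Hence $\limsup_{T\to\infty}T^{-2}\mathcal R\le C(Mm_1(M)+m_2(M))$.

*Step 3: conclusion.* Fix $0<\theta<1$ and let $y(t)=t^2P(t)$. Since $P$ is bounded, (14) implies

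$$y(t)\le C\theta^2T^2+\mathcal R+\frac43\int_{\theta T}^t\frac{y(s)}s\,ds\qquad(\theta T\le t\le T).$$

Gronwall's inequality gives $y(T)\le\theta^{-4/3}(C\theta^2T^2+\mathcal R)$. Thus

$$\limsup_{T\to\infty}P(T)\le C\theta^{2/3}+C\theta^{-4/3}\big(Mm_1(M)+m_2(M)\big).$$

Let $M\to\infty$, using (11), and then let $\theta\to0$. We obtain $\|u(t)\|_{L^6}\to0$. Finally, $\|u\|_{L^\infty}^4\le4\|u\|_{L^6}^3\|u_x\|_{L^2}$. ∎

## 6. Proof of Theorem 2

By Theorem 1, $u$ is bounded in every $H^k$. We have $\|u(t)\|_{L^\infty}\to0$ as $|t|\to\infty$. For (mKdV) this is Proposition 8. For (NLS) it follows from the $H^1$ bound and Visciglia's theorem [Vi], by which every $H^1(\mathbb R)$ solution of defocusing (NLS) tends to zero in $L^p$ for $2<p<\infty$.

Call $\bar\sigma>0$ *admissible* if

$$B:=\sup_{N\ge1,\ 0\le\sigma\le\bar\sigma}|\mathcal H_{N,\sigma}(u_0)|<\infty.$$

The numbers $\mathcal H_{N,\sigma}(u_0)$ are the partial sums of (1). So every positive $\bar\sigma<r_\infty$ is admissible, and every admissible $\bar\sigma$ is at most $r_\infty$. If $u(t_0)\in G^{\bar\sigma}$ for some $t_0$, then $\bar\sigma$ is admissible, by (7) and conservation. In particular $\sigma_0$ is admissible, and

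$$\sup_tr(u(t))\le r_\infty.\tag{15}$$

Let $\bar\sigma$ be admissible and $0<\varepsilon\le1$. Take $\delta$ from Proposition 7 with parameters $\bar\sigma$, $A=B+2$ and $\varepsilon$. For all large $|t|$ we have $\|u(t)\|_{L^\infty}\le\delta$. Fix such a $t$ and any $N$, and put $Y(\sigma)=X_{N,\sigma}(u(t))$. Then $Y(0)\le B$, and for $0\le\sigma\le\bar\sigma$,

$$Y(\sigma)\le B+2\quad\Longrightarrow\quad|Y(\sigma)-\mathcal H_{N,\sigma}(u_0)|\le\varepsilon\quad\Longrightarrow\quad Y(\sigma)\le B+1.$$

By continuity in $\sigma$,

$$|X_{N,\bar\sigma}(u(t))-\mathcal H_{N,\bar\sigma}(u_0)|\le\varepsilon\qquad\text{for all }N.$$

Letting $N\to\infty$ shows that $u(t)\in G^{\bar\sigma}$. It also shows that the upper and lower limits of $\mathcal H_{N,\bar\sigma}(u_0)$ are both within $\varepsilon$ of $\|u(t)\|_{\bar\sigma}^2$. Since $\varepsilon$ is arbitrary, (1) converges at $\bar\sigma$, and $\|u(t)\|_{\bar\sigma}^2\to\mathcal E(\bar\sigma)$ as $|t|\to\infty$.

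Taking $\bar\sigma=\sigma_0$ proves the first assertion. Letting $\bar\sigma\uparrow r_\infty$ gives $\liminf_{|t|\to\infty}r(u(t))\ge r_\infty$. Together with (15), this proves the second. ∎

The sign of $\nu$ was used only to obtain decay. So Theorem 2 also holds for every focusing solution with data in $G^{\sigma_0}$ that tends to zero in $L^\infty$.

## 7. Proof of Theorem 3

Let $\phi(\xi)=\alpha\xi^2+\beta\xi^3$ and $\xi_*=-\alpha/(3\beta)$. The substitution

$$v(t,x)=e^{i\xi_*x+i\phi(\xi_*)t}\,w(\beta t,\ x+\phi'(\xi_*)t)$$

changes $\|\cdot\|_\sigma$ by a factor of at most $e^{\sigma|\xi_*|}$. After renaming $\gamma/\beta$ as $\gamma$, it reduces (tNLS) to

$$w_t+w_{xxx}+i\gamma|w|^2w=0 .$$

Solutions are unique in $C_tH^1$, because $H^1$ is an algebra. By the symmetry $w\mapsto\bar w(-t,-x)$ it suffices to treat $t\ge0$.

Write $\widetilde W(\omega,\xi)$ for the space-time Fourier transform, and set

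$$\|W\|_Z=\|\langle\omega-\xi^3\rangle\widetilde W\|_{L^2},\qquad\|w\|_{Z_\sigma}=\|e^{\sigma|D|}w\|_Z .$$

Thus $Z$ is the Bourgain space $X^{0,1}$. Its norm is invariant under conjugation and is equivalent to $\|W\|_{L^2}+\|(\partial_t+\partial_x^3)W\|_{L^2}$. We use the Airy Strichartz estimate [KPV1] and Grünrock's bilinear estimate [Gr], which hold in $X^{0,b}$ for every $b>1/2$:

$$\|W\|_{L^\infty_tL^2_x}+\|W\|_{L^8_{t,x}}\le C\|W\|_Z,\tag{16}$$

$$\Big\|\int_{\substack{\xi_1+\xi_2=\xi\\ \omega_1+\omega_2=\omega}}|\xi_1^2-\xi_2^2|^{1/2}\,\widetilde W_1(\omega_1,\xi_1)\widetilde W_2(\omega_2,\xi_2)\Big\|_{L^2_{\omega,\xi}}\le C\|W_1\|_Z\|W_2\|_Z.\tag{17}$$

Interpolating $L^8$ with $L^2$ gives $Z\subset L^6_{t,x}$, and $\|W\|_{L^6(I\times\mathbb R)}\le C|I|^{1/18}\|W\|_Z$ for every interval $I$.

**Step 1: local theory.** The operators $e^{\pm\sigma D}$ are complex translations, so they respect products. Hence, uniformly in $\sigma$,

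$$\|e^{\sigma|D|}(w_1\bar w_2w_3)\|_{L^2(I\times\mathbb R)}\le C|I|^{1/6}\prod_j\|w_j\|_{Z_\sigma}.$$

Fix $\zeta\in C_c^\infty$ equal to $1$ on $[-2,2]$. For $\delta\le1$ consider the map

$$w\mapsto\zeta(t)\Big(e^{-t\partial_x^3}w_0-i\gamma\int_0^te^{-(t-t')\partial_x^3}\mathbf 1_{|t'|\le2\delta}\,|w|^2w\,dt'\Big).$$

The image has $Z_\sigma$ norm at most $C\|w_0\|_\sigma+C|\gamma|\delta^{1/6}\|w\|_{Z_\sigma}^3$, and the corresponding difference estimate holds.

Write $M(t)=\|w(t)\|_\sigma^2$. The contraction principle gives an absolute constant $C_1\ge1$ and, for each $A>0$, a number $\delta=\delta(A,\gamma)\in(0,1]$ independent of $\sigma$, with the following property. If $M(t_0)\le A$, then the solution exists on $[t_0-2\delta,t_0+2\delta]$ and has an extension from that interval, still denoted $w$, such that

$$\|w\|_{Z_\sigma}^2+\sup_{|t-t_0|\le2\delta}M(t)\le C_1M(t_0).\tag{18}$$

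**Step 2: almost conservation.** Let $\psi(t)$ be a Lipschitz function supported in that interval, with $|\psi|\le1$ and $|\psi'|\le1/\delta$. We claim that

$$\Big|\int\psi'(t)M(t)\,dt\Big|\le C|\gamma|\,\delta^{-1}\sigma^2\|w\|_{Z_\sigma}^4.\tag{19}$$

The manipulations below are justified by first replacing $\sigma$ with $\sigma'<\sigma$ and then letting $\sigma'\uparrow\sigma$. Differentiation and symmetrization give

$$M'=-\frac\gamma{4\pi}\operatorname{Im}\int_{\xi_1-\xi_2+\xi_3-\xi_4=0}m\;\hat w(\xi_1)\overline{\hat w(\xi_2)}\hat w(\xi_3)\overline{\hat w(\xi_4)},\qquad m=\sum_{j=1}^4(-1)^{j+1}\cosh(2\sigma\xi_j).$$

Parametrize the hyperplane by

$$2\xi_1=c+a+b,\quad2\xi_2=c+a-b,\quad2\xi_3=c-a-b,\quad2\xi_4=c-a+b .$$

Then

$$m=4\sinh(\sigma a)\sinh(\sigma b)\cosh(\sigma c),\qquad\Omega:=\xi_1^3-\xi_2^3+\xi_3^3-\xi_4^3=3abc .$$

Since $|a|+|b|+|c|=2\max_j|\xi_j|\le\sum_j|\xi_j|$, we have

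$$|m|\le4\sigma^2|ab|\prod_je^{\sigma|\xi_j|}.$$

Put $B_{ij}=|\xi_i^2-\xi_j^2|^{1/2}$. Then $B_{12}B_{34}=|b||a^2-c^2|^{1/2}$ and $B_{14}B_{23}=|a||b^2-c^2|^{1/2}$. Therefore

$$|ab|\le4+|\Omega|+2B_{12}B_{34}+2B_{14}B_{23}.\tag{20}$$

Indeed, if $|c|\ge1$, then $|ab|\le|\Omega|$. If $|c|\le1$ and $\max\{|a|,|b|\}\ge2$, one of the last two terms is at least $|ab|$. Otherwise $|ab|\le4$.

Define $W_j$ by $\widetilde W_1=e^{\sigma|\xi|}|\widetilde{\psi w}|$ and $\widetilde W_j=e^{\sigma|\xi|}|\widetilde w|$ for $j=2,3,4$. Then $\|W_1\|_Z\le C\delta^{-1}\|w\|_{Z_\sigma}$, and $\|W_j\|_Z=\|w\|_{Z_\sigma}$ for $j\geq2$. By Plancherel's theorem,

$$\Big|\int\psi M'\,dt\Big|\le C|\gamma|\sigma^2\int|ab|\prod_{j=1}^4\widetilde W_j(\omega_j,\xi_j),$$

where the integral is over $\sum(-1)^j\xi_j=\sum(-1)^j\omega_j=0$.

Now insert (20). On this set, $4+|\Omega|\le C\sum_j\langle\omega_j-\xi_j^3\rangle$. For these terms, put the factor carrying the weight in $L^2$ and the other three in $L^6$. For the last two terms of (20), use Cauchy–Schwarz and apply (17) to each pair, with $W_2$ and $W_4$ conjugated. Each term is at most $C\prod_j\|W_j\|_Z$. This proves (19).

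**Step 3: iteration.** We may assume $w_0\ne0$. Let $\sigma\le\sigma_0$, $A=2C_1\|w_0\|_{\sigma_0}^2$ and $\delta=\delta(A,\gamma)$. To avoid sharp time cutoffs, we iterate the averages

$$M_k=\frac1\delta\int_{k\delta}^{(k+1)\delta}M(t)\,dt .$$

By (18), $M_0\le A/2$.

Suppose $M_{k-1}\le A$. Then $M(t_0)\le A$ for some $t_0\in[(k-1)\delta,k\delta]$. So (18) applies on an interval containing $[(k-1)\delta,(k+1)\delta]$, and $M\le C_1A$ there. Taking $\psi(t)=\max\{0,1-|t-k\delta|/\delta\}$ in (19) gives

$$M_k\le M_{k-1}+C_2\sigma^2,\qquad C_2=C_2(A,\gamma).$$

By induction, $M_k\le A$ as long as $kC_2\sigma^2\le A/2$. Hence $M\le C_1A$ on $[0,T]$ whenever $(T/\delta)C_2\sigma^2\le A/2$. This holds for $\sigma=\min\{\sigma_0,cT^{-1/2}\}$ with $c$ small enough. Undoing the substitution proves Theorem 3. ∎

## References

[BC] M. Baldasso, S. Correia, *Nonlinear smoothing implies improved lower bounds on the radius of spatial analyticity for nonlinear dispersive equations*, arXiv:2507.13083.

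[BGK] J. Bona, Z. Grujić, H. Kalisch, *Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 783–797.

[Ca] T. Cazenave, *Semilinear Schrödinger Equations*, AMS, 2003.

[CL] G. Chen, J. Liu, *Long-time asymptotics of the modified KdV equation in weighted Sobolev spaces*, arXiv:1903.03855.

[DMT] T. Dufera, S. Mebrate, A. Tesfahun, *On the persistence of spatial analyticity for the beam equation*, J. Math. Anal. Appl. 509 (2022).

[DZ] P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation*, Ann. of Math. 137 (1993), 295–368.

[FP1] R. Figueira, M. Panthee, *Decay of the radius of spatial analyticity for the modified KdV equation and the nonlinear Schrödinger equation with third order dispersion*, arXiv:2307.09096.

[FP2] R. Figueira, M. Panthee, *Evolution of the radius of analyticity for mKdV-type equations*, arXiv:2603.25427; see also arXiv:2406.08400.

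[FT] L. Faddeev, L. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[Ge] T. Getachew, *New lower bounds on the radius of spatial analyticity for the third-order nonlinear Schrödinger equation*, J. Appl. Math. (2026), 2851779.

[Gr] A. Grünrock, *A bilinear Airy-estimate with application to gKdV-3*, Differential Integral Equations 18 (2005), 1333–1339.

[HW] J. Huang, M. Wang, *New lower bounds on the radius of spatial analyticity for the KdV equation*, J. Differential Equations 266 (2019), 5278–5317.

[KP] T. Kappeler, J. Pöschel, *On the periodic KdV equation in weighted Sobolev spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 841–853.

[KPV1] C. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991), 33–69.

[KPV2] C. Kenig, G. Ponce, L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.

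[KS] S. Kwon, S. Shao, *Nonexistence of soliton-like solutions for defocusing generalized KdV equations*, arXiv:1205.0849.

[KT] H. Koch, D. Tataru, *Conserved energies for the cubic nonlinear Schrödinger equation in one dimension*, Duke Math. J. 167 (2018), 3207–3313.

[KVZ] R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018), 1062–1090.

[Ma] A. Maspero, *Tame majorant analyticity for the Birkhoff map of the defocusing nonlinear Schrödinger equation on the circle*, arXiv:1707.01668.

[SS] S. Selberg, D. O. da Silva, *Lower bounds on the radius of spatial analyticity for the KdV equation*, Ann. Henri Poincaré 18 (2017), 1009–1023.

[Ta] T. Tao, *Two remarks on the generalised Korteweg–de Vries equation*, Discrete Contin. Dyn. Syst. 18 (2007), 1–14.

[Vi] N. Visciglia, *On the decay of solutions to a class of defocusing NLS*, Math. Res. Lett. 16 (2009), 919–926.

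[Wa] Y. Wang, *Global well-posedness for the Benjamin–Ono equation with small periodic initial data in analytic spaces*, arXiv:2605.27869.
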